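\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\stmod}{\mathbf{stmod}}

\begin{document}

\title[Supports in the graded center]{Supports of Elements in the Graded Center of a Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
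Carlson and Webb showed that an element of the graded center of the stable category of a wild block is made up of almost vanishing morphisms, provided that it is supported on finitely many shift orbits. We reach the same conclusion whenever the support meets fewer than $|k|$ Auslander-Reiten components, where $k$ is the algebraically closed ground field, and also whenever it has only finitely many modules of each dimension. The reason is that the second Brauer-Thrall theorem holds in the support of every finitely presented functor of infinite length. It follows too that a morphism in the infinite radical factors through modules outside any given finite set of components, which confirms an expectation of Carlson and Webb.

Among blocks with non-cyclic defect groups, the theorem on the graded center fails exactly when the defect groups are Klein four, dihedral or semidihedral.
\end{abstract}

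\maketitle

\section{Introduction}

An element of degree $r$ in the graded center of a triangulated category $\calC$ is a natural transformation $\alpha:\Id_\calC\to\Sigma^r$ with $\alpha\Sigma=(-1)^r\Sigma\alpha$. Its \emph{support} consists of the isomorphism classes of indecomposable objects $X$ with $\alpha_X\ne0$. For the stable category of a block, Linckelmann \cite{Lin} found elements of degree $-1$ that are supported on one shift orbit. Their non-zero values are \emph{almost vanishing}, that is, they are third morphisms of Auslander-Reiten triangles. Linckelmann and Stancu \cite{LS} used periodic modules to obtain such elements in other degrees. Let us say that $\alpha$ has \emph{Linckelmann type} if $\alpha_X$ is zero or almost vanishing for every indecomposable $X$.

How large must the support of an element be if it does not have Linckelmann type? For a block of wild representation type, Carlson and Webb \cite[Theorem 3.4, Corollary 3.6]{CW} proved that it cannot lie in finitely many orbits of the Auslander-Reiten translate. They left open whether it could lie in a single component of the Auslander-Reiten quiver, as it can for groups with dihedral Sylow $2$-subgroups. In \cite[Remark 3.7]{CW} they suggested that it cannot, because the relevant morphisms ought to factor through modules in other components.

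We show that the support is as large as possible. Call a set of isomorphism classes of indecomposable modules \emph{large} if it meets $|k|$ components of the quiver and if, for infinitely many integers $e$, it has $|k|$ members of dimension $e$. Here $|k|$ is the cardinality of the ground field, which is also the total number of isomorphism classes of modules. Our main result, Theorem~\ref{thm:center}, is that \emph{for a wild block, or a block with generalized quaternion defect groups, every natural transformation $\Id_\calC\to\Sigma^r$ has Linckelmann type or has large support}. The expected factorization is Corollary~\ref{cor:factor}: a morphism in the infinite radical can be factored so as to avoid any set of modules that is not large. For every other block of infinite representation type there is an element, not of Linckelmann type, that is supported on finitely many components (Theorem~\ref{thm:converse}).

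As in \cite{CW}, the method is to study the image of $\Hom_\calC(-,\alpha_X)$. The arguments given there apply when this functor has finite length. Our work is to prove that every finitely presented functor of infinite length has large support (Theorem~\ref{thm:large}). Brauer-Thrall questions for the subcategory on which such a functor \emph{vanishes} have been considered by Schlegel \cite{Schl}. We first exclude supports that lie in finitely many components, by a calculation with additive functions. We then look for families of modules in the support. For a tube we find them from Krause's construction of generic modules \cite{Kra}, and for a pair of components of type $\ZZ A_\infty$ we find them by counting parameters of extensions.

In all that follows $k$ is an algebraically closed field of positive characteristic, $G$ is a finite group, $B$ is a block of $kG$ of positive defect, and $\calC=\stmod(B)$. Thus $\Sigma=\Omega^{-1}$, the Serre functor is $\Omega$, and $\tau=\Omega^2$. Indecomposable objects of $\calC$ are identified with indecomposable non-projective modules, and a \emph{component} is a component of the stable Auslander-Reiten quiver. We write $\Hom$ for morphisms in $\calC$ and $\Hom_B$ for module homomorphisms. General references are \cite{ARS} and \cite{Ben}.

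\section{Finitely presented functors on the stable category}

We begin with notation and some standard facts, for which see \cite[Section 2]{CW}. Serre duality is a perfect pairing $(\ ,\ ):\Hom(X,\Omega W)\times\Hom(W,X)\to k$ with
\begin{equation}\label{eq:serre}
(ga,b)=(g,ab)\qquad\text{and}\qquad((\Omega c)g,b)=(g,bc).
\end{equation}
Put $h_X=\Hom(-,X)$. For a contravariant $k$-linear functor $F$, an element $x\in F(X)$ and a morphism $f:W\to X$, we write $xf$ for $F(f)(x)$, and $\gen x$ for the subfunctor generated by $x$. The \emph{support} of $F$ consists of the indecomposable objects on which $F$ is not zero.

The finitely presented functors form an abelian category $\calA$, which is closed under extensions and finitely generated subfunctors. By completing a presentation to a triangle, we can write each of them as
\[
F_g=\im(h_g:h_M\to h_N)
\]
for some $g:M\to N$. The simple functors lie in $\calA$, and a functor in $\calA$ has finite length if and only if it has finite support. Vector space duality takes $\calA$ to the corresponding category for $\calC^{\rm op}\simeq\stmod(B^{\rm op})$. Since $B^{\rm op}$ is again a block, our statements about functors may be dualized.

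Let $\Rad$ be the radical of $\calC$ and $\Rad^\infty=\bigcap_n\Rad^n$. For given $X$ and $Y$ we have $\Rad^\infty(X,Y)=\Rad^n(X,Y)$ for large $n$. Morphisms between different components lie in $\Rad^\infty$. For $n\le\infty$ let $\Rad^nF$ be the subfunctor spanned by the $xf$ with $f\in\Rad^n$. If $F\in\calA$ and $n$ is finite, the existence of Auslander-Reiten triangles shows that $\Rad^nF$ is finitely generated and that $F/\Rad^nF$ has finite length.

\begin{lemma}\label{lem:nakayama}
If $F\in\calA$ has infinite length and $F'\subseteq\Rad^\infty F$, then $F/F'$ has infinite length.
\end{lemma}

\begin{proof}
Otherwise $\Rad^nF\subseteq F'\subseteq\Rad^{n+1}F$ for some $n$, and $\Rad^nF=0$ by Nakayama's lemma.
\end{proof}

Consider an Auslander-Reiten triangle
\begin{equation}\label{eq:AR}
X\xrightarrow{a}X'\xrightarrow{b}Z\xrightarrow{\gamma}\Sigma X,\qquad Z=\tau^{-1}X.
\end{equation}
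For a function $\varphi$ on objects which respects direct sums, put
\[
\partial\varphi(X)=\varphi(X)-\varphi(X')+\varphi(Z).
\]
We call $\varphi$ \emph{additive} on a component if $\partial\varphi$ vanishes there. We call a functor $F$ \emph{exact} on a component if $0\to F(Z)\to F(X')\to F(X)\to0$ is exact for every $X$ in that component.

\begin{lemma}\label{lem:defect}
Let $\Sigma^{-1}N\to E\to M\xrightarrow{g}N$ be a triangle and let $\varphi=\dim F_g$. Then $\partial\varphi(X)$ is the multiplicity of $X$ in $M\oplus\Sigma^{-1}N$ minus its multiplicity in $E$. Moreover, $F_g$ is exact on all but finitely many components.
\end{lemma}

\begin{proof}
Realize the triangle by an exact sequence of modules $0\to N_1\to E_1\to M\to0$. Then
\begin{equation}\label{eq:defect}
\varphi(Y)=\dim\Hom_B(Y,M\oplus N_1)-\dim\Hom_B(Y,E_1).
\end{equation}
The alternating sum of $\dim\Hom_B(-,U)$ over the almost split sequence starting at $X$ is the multiplicity of $X$ in $U$. This gives the first statement. If $X$ is not a summand of $M$, then $h_M(a)$ is surjective, and hence so is $F_g(a)$. If $\Sigma X$ is not a summand of $N$, then $h_N(b)$ is injective, and hence so is $F_g(b)$. If $X$ is not a summand of $E$ either, exactness follows by counting dimensions.
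\end{proof}

We say that a full subcategory $\calT$ of $\calA$ is \emph{admissible} if it contains the simple functors and is closed under subobjects, quotients, extensions and composition with $\tau^{\pm1}$. It determines two $\tau$-stable ideals of $\calC$:
\[
J=\{f\mid H(f)=0\text{ for all }H\in\calT\},\qquad K=\{g\mid F_g\in\calT\}.
\]
The second is an ideal because $F_{agb}$ is a subquotient of $F_g$, and $F_{g+g'}$ is a subquotient of $F_g\oplus F_{g'}$. The spaces $K(X,\Sigma Y)$ are relative extension groups in the sense of \cite{AS}. Put
\[
\calD=\calC/J,\qquad d(X,Y)=\dim\calD(X,Y).
\]
The smallest admissible subcategory consists of the functors of finite length. For this one $J=\Rad^\infty$, and we write $K_0$ and $m$ in place of $K$ and $d$. In general $J\subseteq\Rad^\infty$.

\begin{proposition}\label{prop:ideals}
Let $\calT$ be admissible.
\begin{enumerate}
\item The subspaces $K(X,\Omega W)$ and $J(W,X)$ are each other's annihilators under Serre duality. In particular, $\dim K(X,\Sigma Y)=d(\tau^{-1}Y,X)$.
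\item If $Y\xrightarrow{i}E\xrightarrow{p}X\xrightarrow{\eta}\Sigma Y$ is a triangle with $\eta\in K$, then for every $W$ the sequences
\[
\calD(W,Y)\to\calD(W,E)\to\calD(W,X),\quad \calD(X,W)\to\calD(E,W)\to\calD(Y,W)
\]
are exact.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $g\in K$ and $f\in J$, then $F_g(f)=0$, so that $gf=0$ and $(g,f)=0$. Suppose that $f:W\to X$ is not in $J$. Then $xf\ne0$ for some $H\in\calT$ and $x\in H(X)$. Embedding $H$ in some $h_N$, we regard $x$ as an element of $K(X,N)$. There is $c:N\to\Omega W$ with $(c,xf)\ne0$, and then $cx\in K$ and $(cx,f)\ne0$.

(2) Suppose that $\xi\in K(E,N)$ and $\xi i=0$. Write $\xi=\xi'p$. Then $F_{\xi'}/F_\xi$ is a quotient of $h_X/\im h_p\cong F_\eta$, so $\xi'\in K$. Thus $K(X,N)\to K(E,N)\to K(Y,N)$ is exact. Similarly, if $\xi\in K(W,\Sigma E)$ and $\xi=(\Sigma i)\xi'$, then the kernel of the surjection $F_{\xi'}\to F_\xi$ lies in $F_\eta$, so $\xi'\in K$. Thus $K(W,\Sigma Y)\to K(W,\Sigma E)\to K(W,\Sigma X)$ is exact. Now dualize, using (1) and the $\tau$-stability of $J$.
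\end{proof}

For the function $m$, the next result is the familiar recursion along meshes (compare \cite{IT}). We need it for larger admissible subcategories as well.

\begin{proposition}\label{prop:mesh}
Let $\calT$ be admissible, and let \eqref{eq:AR} be an Auslander-Reiten triangle such that neither $h_X$ nor $h_{\Sigma X}$ lies in $\calT$. For indecomposable $W$ we have
\begin{align*}
d(W,X)-d(W,X')+d(W,Z)&=\delta_{W,Z},\\
d(X,W)-d(X',W)+d(Z,W)&=\delta_{W,X}.
\end{align*}
\end{proposition}

\begin{proof}
The dual of $\Hom(Z,-)$ is $h_{\Sigma X}$, so the two formulas are dual to each other. We prove the first. The image of $\calD(W,X')\to\calD(W,Z)$ is the radical, which has codimension $\delta_{W,Z}$. By Proposition~\ref{prop:ideals} it remains to show that $\calD(W,X)\to\calD(W,X')$ is injective. For this it suffices to write each $\xi\in K(X,N)$ as $\xi'a$ with $\xi'\in K$.

Form a triangle $E\xrightarrow{p}X\xrightarrow{\xi}N\to\Sigma E$ and put $Q=\im h_p$. Since $h_X/Q\cong F_\xi$ lies in $\calT$ and $h_X$ does not, we have $Q\ne0$. The functor $h_X/\Rad Q$ is an extension of $F_\xi$ by a functor of finite length, so it lies in $\calT$. The generator $p$ of $Q$ is not in $\Rad Q$. Therefore $p\notin J$, and so $\tau^{-1}p\notin J$.

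By Proposition~\ref{prop:ideals}(1) and \eqref{eq:serre}, there is $\theta\in K(Z,\Sigma E)$ with $(\Sigma p)\theta\ne0$. The almost vanishing morphism $\gamma$ factors through every non-zero morphism to $\Sigma X$ \cite[Proposition 2.9]{CW}. After composing $\theta$ with an endomorphism of $Z$ we may therefore assume that $(\Sigma p)\theta=\gamma$. Form a triangle
\[
E\xrightarrow{i}E'\xrightarrow{q}Z\xrightarrow{\theta}\Sigma E.
\]
There is $p':E'\to X'$ with $p'i=ap$ and $bp'=q$.

As $Q\neq0$, the morphism $\xi$ is not a split monomorphism, and so $\xi=\xi''a$ for some $\xi''$. We have $\xi''p'i=\xi p=0$, so $\xi''p'=cq$ for some $c$. Put $\xi'=\xi''-cb$. Then $\xi'a=\xi$ and $\xi'p'=0$. It follows that $F_{\xi'}/F_\xi$ is a quotient of
\[
h_{X'}/(\im h_a+\im h_{p'})\cong\im h_b/\im h_q\subseteq h_Z/\im h_q\cong F_\theta.
\]
Hence $\xi'\in K$.
\end{proof}

A functor in $\calA$ will be called \emph{discrete} if its support has only finitely many modules of each dimension. Passing from a module to a neighbor in the quiver, or applying $\tau^{\pm1}$, multiplies the dimension by at most $1+(\dim B)^2$. In particular the discrete functors form an admissible subcategory. The following inequality is obtained by a count of parameters, in the manner of Tits's argument for quivers of finite type.

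\begin{proposition}\label{prop:tits}
Let $\calT$ be an admissible subcategory consisting of discrete functors. Then for all objects $X$ and $Y$,
\[
d(\tau^{-1}Y,X)-d(Y,X)\le d(X,X)+d(Y,Y).
\]
\end{proposition}

\begin{proof}
Put $V=K(X,\Sigma Y)\subseteq\Ext^1_B(X,Y)$. For $\eta\in V$ let $E_\eta$ be the middle term of the extension, a module of dimension $e=\dim X+\dim Y$.

We claim that the $E_\eta$ fall into finitely many isomorphism classes. Let $H$ be the direct sum of the $F_\eta$ for $\eta$ in a basis of $V$. It is discrete, and its support contains that of $F_\eta$ for every $\eta\in V$. If $U$ is an indecomposable non-projective summand of $E_\eta$ which is not a summand of $X\oplus Y$, then $\partial(\dim F_\eta)(U)<0$ by Lemma~\ref{lem:defect}. So $U$ has a neighbor in the support of $H$. This neighbor has bounded dimension, and so there are finitely many possibilities for it and for $U$. This proves the claim.

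Choosing cocycles linearly, we obtain an affine linear map $\eta\mapsto E_\eta$ from $V$ to the scheme of $e$-dimensional $B$-modules. By the claim, it takes a non-empty open subset of $V$ into a single orbit. Take $\eta$ in this subset, with triangle
\[
Y\xrightarrow{i}E\xrightarrow{p}X\xrightarrow{\eta}\Sigma Y.
\]
Tangent vectors at $E$ to the scheme of modules are cocycles for $\Ext^1_B(E,E)$, and those tangent to the orbit are the coboundaries (Voigt's lemma, see \cite{Gab}). The tangent vector given by $\theta\in V$ has class $(\Sigma i)\theta p$. Hence $(\Sigma i)\theta p=0$ for all $\theta\in V$.

Consider the linear map $\theta\mapsto\theta p$ on $V$. We have just seen that its image lies in $\eta\Hom(E,X)$. Since $\eta J=0$, this space has dimension at most $d(E,X)$, and $d(E,X)\le d(X,X)+d(Y,X)$ by Proposition~\ref{prop:ideals}(2). The kernel consists of morphisms $(\Sigma c)\eta$ with $c\in\End(Y)$. If $c\in J$, then $((\Sigma c)\eta,f)=(\eta,f\tau^{-1}(c))=0$ for every $f:\tau^{-1}Y\to X$, and so $(\Sigma c)\eta=0$. The kernel therefore has dimension at most $d(Y,Y)$. Since $\dim V=d(\tau^{-1}Y,X)$, the result follows.
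\end{proof}

Finally we recall what we need from cohomology \cite[Volume II]{Ben}. The ring $R=\bigoplus_{n\ge0}H^{2n}(G,k)$ is noetherian. An element $\zeta\in H^{2n}(G,k)$ gives a natural transformation $\zeta:\tau^n\to\Id_\calC$ that commutes with $\tau$, and $\bigoplus_{n\ge0}\Hom(\tau^nX,Y)$ is a finitely generated $R$-module for all $X$ and $Y$. We write $R_+$ for the ideal of elements of positive degree. If $X\ne0$, then
\begin{equation}\label{eq:selfext}
\Hom(\tau^nX,X)\ne0\quad\text{for infinitely many }n>0.
\end{equation}
Indeed, otherwise $R_+$ would act nilpotently on $X$. Then $\Ext_B^{2n}(X,B/\Rad B)$ would vanish for large $n$, and $X$ would be projective.

\section{Functors supported on finitely many components}\label{sec:finite}

In Sections~\ref{sec:finite}, \ref{sec:discrete} and \ref{sec:center} we assume that \emph{$B$ is wild or has generalized quaternion defect groups}. Then every component is $\ZZ A_\infty$ or a tube $\ZZ A_\infty/\langle\tau^n\rangle$. For wild blocks this is Erdmann's theorem \cite{Erd2}. In the quaternion case $B$ has infinite type and all modules are periodic, so that all components are tubes \cite{Erd1}.

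In a given component we label the \emph{quasi-simple} objects, those on the rim, as $S_i=\tau^{-i}S_0$. The objects of the component are the $S[i,j]$ with $i\le j$, where $S[i,i]=S_i$, and the Auslander-Reiten triangles begin
\[
S[i,j]\to S[i,j+1]\oplus S[i+1,j]\to S[i+1,j+1],\qquad S[j+1,j]=0.
\]
In a tube of rank $n$ we have $S[i,j]=S[i+n,j+n]$. The \emph{quasi-length} of $S[i,j]$ is $\ell(S[i,j])=j-i+1$. Fixing $i$ gives a \emph{ray} and fixing $j$ gives a \emph{coray}. The letters $\iota$ and $\pi$ will denote irreducible morphisms of the forms $S[i,j]\to S[i,j+1]$ and $S[i,j]\to S[i+1,j]$ respectively. An additive function satisfies $\varphi(S[i,j])=\sum_{l=i}^j\varphi(S_l)$.

\begin{lemma}\label{lem:rays}
Let $\Phi$ be a contravariant functor and $\Gamma$ a component. Suppose that $\Phi(a)$ is surjective for every triangle \eqref{eq:AR} with $X\in\Gamma$ and $\ell(X)\le n$. Then $\Phi(\iota)$ is surjective for every $\iota$ starting at such an $X$. Consequently:
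\begin{enumerate}
\item A morphism in $\Rad^\infty$ extends along any $\iota$, and lifts along any $\pi$, to a morphism in $\Rad^\infty$.
\item If $F$ is exact on $\Gamma$, then $F(\iota)$ is surjective and $F(\pi)$ is injective for all $\iota$ and $\pi$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $\iota$ to a minimal left almost split morphism $(\iota,\pi)$, so that $\Phi(X)=\im\Phi(\iota)+\im\Phi(\pi)$. If $X$ is quasi-simple, then $\pi=0$. Otherwise the triangle gives a relation $\iota'\pi=\pi'\iota$, and $\Phi(\iota')$ is surjective by induction on the quasi-length. Then $\im\Phi(\pi)=\im\Phi(\iota'\pi)\subseteq\im\Phi(\iota)$. For (1) and (2), apply this to $\Rad^\infty(-,Y)$ and $F$, and apply the dual statement to $\Rad^\infty(Y,-)$ and the dual of $F$.
\end{proof}

\begin{lemma}\label{lem:uniserial}
Let $F$ be generated by $x\in F(S[i,j])$. Suppose that $i=j$, or that $x\iota=0$ for some $\iota:S[i,j-1]\to S[i,j]$. Then $\Rad^lF$ is generated by an element of $F(S[i-l,j])$, for each $l\ge0$.
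\end{lemma}

\begin{proof}
Complete $\iota$ (which is zero if $i=j$) to a minimal right almost split morphism $(\pi,\iota)$. Then $\Rad F$ is generated by $x\pi\in F(S[i-1,j])$. The triangle gives a relation $\pi\iota'=\iota\pi'$, so $(x\pi)\iota'=0$ and we may repeat the argument.
\end{proof}

\begin{lemma}\label{lem:m}
Within a component, $m(S[a,b],S[i,j])$ is the number of $l\in[a,b]$ with $S_l\cong S_i$ and $b-l\le j-i$. In particular, for a fixed object $M$, the sums $\sum_{\ell(X)=n}m(X,M)$ and $\sum_{\ell(X)=n}m(M,X)$ are bounded independently of $n$.
\end{lemma}

\begin{proof}
Since $\ell$ is additive, $\sum_Y\ell(Y)\partial\varphi(Y)=0$ for every $\varphi$ of finite support. For $\varphi=\dim h_X$ this sum is $2\ell(X)$, by Lemma~\ref{lem:defect}. So no $h_X$ with $X$ indecomposable has finite length, and $m$ satisfies both recursions of Proposition~\ref{prop:mesh}. Lemma~\ref{lem:uniserial} applied to $h_S$ gives $m(S',S)=\delta_{S',S}$ for quasi-simple $S$ and $S'$. These conditions determine $m$.

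On $\ZZ A_\infty$ they are satisfied by the function which is $1$ if $a\le i\le b\le j$ and $0$ otherwise. On a tube they are satisfied by the sum of this function over all labels of the second object. This is the stated formula. It shows that for indecomposable $M$ both sums are at most $\ell(M)$.
\end{proof}

We say that a functor is \emph{$\tau$-finite} if its support meets each $\tau$-orbit in a finite set.

\begin{lemma}\label{lem:taufinite}
Every $F\in\calA$ of infinite length has a $\tau$-finite subquotient in $\calA$ of infinite length.
\end{lemma}

\begin{proof}
Suppose that $F\subseteq h_N$ is not $\tau$-finite. Since $\partial(\dim F)$ has finite support, $F$ is non-zero on infinitely many quasi-simple objects of some component $\ZZ A_\infty$. Among them choose $S$ with $m(\Sigma N,S)=0$, and let $0\ne x\in F(S)$. By Serre duality $xf\ne0$ for some $f:\Sigma N\to S$. As $f\in\Rad^\infty$, the functor $\gen x$ has infinite length.

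Let $\zeta_1,\dots,\zeta_s$ be homogeneous generators of $R_+$ and put
\[
H=\gen x/(\gen{x\zeta_1}+\dots+\gen{x\zeta_s}).
\]
We have $m(\tau^nS,S)=0$ for $n>0$, so $H$ has infinite length by Lemma~\ref{lem:nakayama}. By naturality $R_+$ annihilates $H$. Embed $H$ in some $h_{N'}$. For any $Y$, the $R$-module $\bigoplus_{n\ge0}H(\tau^nY)$ is a quotient of $\bigoplus_{n\ge0}\Hom(\tau^nY,S)$, and the graded dual of $\bigoplus_{n\ge0}H(\tau^{-n}Y)$ is a quotient of $\bigoplus_{n\ge0}\Hom(\tau^n\Sigma N',Y)$. Both are finitely generated and annihilated by $R_+$, so both are finite dimensional.
\end{proof}

\begin{proposition}\label{prop:components}
The support of a functor $F\in\calA$ of infinite length meets infinitely many components.
\end{proposition}

\begin{proof}
For a $\tau$-finite functor $F\in\calA$ supported on finitely many components, the numbers
\[
\lambda(n)=\sum_{\ell(X)=n}\dim F(X)
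\]
are finite. Write $u=\partial(\dim F)$, a function of finite support. Then
\begin{equation}\label{eq:lambda}
2\lambda(n)-\lambda(n-1)-\lambda(n+1)=\sum_{\ell(X)=n}u(X).
\end{equation}
So $\lambda(n)=\beta(F)n+c$ for large $n$, where $\beta(F)$ is a non-negative integer and $c$ is a constant. The function $\beta$ is additive on short exact sequences of such functors.

If the proposition is false, Lemma~\ref{lem:taufinite} provides such a functor of infinite length. Choose one, $F=F_g$, with $\beta(F)$ minimal, and let $\Sigma^{-1}N\to E\to M\xrightarrow{g}N$ be a triangle.

We show first that $\beta(F)=0$. The codimension of $(\Rad^\infty F)(X)$ in $F(X)$ is at most $m(X,M)$. The elements of $F(X)$ that generate subfunctors of finite length lie in $K_0(X,N)$, which has dimension $m(\Sigma N,X)$. If $\beta(F)>0$, then by Lemma~\ref{lem:m} there is $X$ with $\dim F(X)>m(X,M)+m(\Sigma N,X)$. So there is $x\in(\Rad^\infty F)(X)$ such that $\gen x$ has infinite length. By Lemma~\ref{lem:nakayama}, $F/\gen x$ also has infinite length. Minimality now gives $\beta(F)\ge2\beta(F)$, which is absurd. Thus $\lambda(n)=c$ for large $n$, and $c>0$ since the support is infinite. In particular $\dim F$ is bounded on indecomposable objects.

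For a quasi-simple $S$ put $\bar u(S)=\sum_Xu(X)[X:S]$, where $[S[i,j]:S]$ is the number of $l\in[i,j]$ with $S_l\cong S$. Multiplying \eqref{eq:lambda} by $n$ and summing gives $\sum_S\bar u(S)=c>0$. We claim that $\bar u(S)\ge0$ for all $S$. Write $\varphi[i,j]=\dim F(S[i,j])$. Summing $u(S[i,j])$ over $a\le i\le l\le j<b$, we find
\[
\bar u(S_l)=\varphi[a,l]+\varphi[l+1,b]-\varphi[a,b]
\]
whenever $l-a$ and $b-l$ are large enough. Suppose that $\bar u(S_l)<0$. In a component $\ZZ A_\infty$ all these $\varphi[a,b]$ are then positive, so $\lambda$ is unbounded. In a tube, put $\psi(n)=\varphi[l+1,l+n]$. Taking $a=l+1-n$ and $b=l+n$ gives $\psi(2n)>2\psi(n)$ for all large multiples $n$ of the rank, and again $\lambda$ is unbounded. This proves the claim.

Now define
\[
w(Y,X)=\dim\Hom(Y,X)-m(Y,X)-m(\Sigma X,Y).
\]
Lemma~\ref{lem:defect} for $g=1_X$ and the recursions for $m$ show that $w$ is additive in $Y$ on every component. By Serre duality $w(Y,X)=w(\Sigma X,Y)$, so it is additive in $X$ too. For quasi-simple $X$ and $Y$, the terms subtracted are $\delta_{Y,X}$ and $\delta_{Y,\Sigma X}$. They count an isomorphism and an almost vanishing morphism, which are linearly independent if both occur. So $w\ge0$ on quasi-simple objects, and hence everywhere.

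The long exact sequence of the triangle gives
\[
\sum_Xu(X)\dim\Hom(Y,X)=\dim F(Y)+\dim F(\Sigma Y).
\]
This is bounded as $Y$ ranges over the indecomposable objects. By Lemma~\ref{lem:m}, so is
\[
\sum_Xu(X)w(Y,X)=\sum_S\bar u(S)w(Y,S).
\]
Fix $S$ with $\bar u(S)>0$. All terms on the right are non-negative, so $w(-,S)$ is bounded on indecomposable objects. A non-negative additive function which is bounded must vanish on $\tau^nY$ for large $n$. Thus for every $Y$,
\[
w(\tau^nY,S)=0\quad\text{for all large }n.
\]
If $S$ is not periodic, take $Y=S$. By Lemma~\ref{lem:m} we get $\Hom(\tau^nS,S)=0$ for large $n$, contrary to \eqref{eq:selfext}.

If $S$ is periodic, then $w(\tau^nY,S)$ is periodic in $n$ and hence always zero. It follows that $w(-,X)=0$ for every $X$ in the tube of $S$. Taking $Y=B/\Rad B$, we see that
\[
\dim\Hom_B(Y,X)=\dim\Hom(Y,X)=m(Y,X)+m(\Sigma X,Y)
\]
is bounded on this tube. So its modules have socles of bounded dimension, and therefore have bounded dimension. This contradicts Auslander's theorem that a component of the Auslander-Reiten quiver whose modules have bounded length is finite \cite[VI.1]{ARS}.
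\end{proof}

\section{Functors with discrete support}\label{sec:discrete}

Our next goal is to show that discrete functors have finite length. We start with tubes. The passage from a tube to a module over a power series ring in the following proof is taken from the theory of generalized tubes \cite{Kra}.

\begin{lemma}\label{lem:tubes}
Let $\Gamma$ be a tube whose almost split sequences have no projective summands in their middle terms. If $F$ is discrete and exact on $\Gamma$, then $F$ vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
We work in the module category. Dimension is additive on $\Gamma$, so each $\iota$ is injective and each $\pi$ is surjective. Choose maps $\iota_j:S[i,j]\to S[i,j+1]$ along a ray, and let $P_i$ be the union of the $S[i,j]$.

Up to an isomorphism preserving the terms, $P_i$ does not depend on the choice. Indeed, let $\iota'_j$ be another choice and let $a_j$ be an automorphism of $S[i,j]$. The proof of Lemma~\ref{lem:rays} applies to $\Hom_B(-,S[i,j+1])$, and gives $\iota'_ja_j=a_{j+1}\iota_j$ for some $a_{j+1}$. This is an automorphism because $\iota'_ja_j$ is irreducible.

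We may choose almost split sequences successively for $j\ge i$ in the form
\[
0\to S[i,j]\xrightarrow{(\iota_j,\pi_j)}S[i,j+1]\oplus S[i+1,j]\xrightarrow{(\pi_{j+1},-\iota'_j)}S[i+1,j+1]\to0.
\]
The $\pi_j$ define a homomorphism $P_i\to P_{i+1}$ that maps $S[i,j]$ onto $S[i+1,j]$. Let $n$ be the rank of $\Gamma$, and put $T_s=S[1,sn]$ and $e=\dim T_1$. Composing $n$ of these homomorphisms gives an endomorphism $t$ of $P_1$ that kills $T_1$ and maps $T_{s+1}$ onto $T_s$. Since $\dim T_s=se$, the kernel of $t^s$ is $T_s$. It follows that the inverse limit $T$ of the $T_s$ under $t$ is a $B[[t]]$-module, free of rank $e$ over $k[[t]]$, with $T/t^sT\cong T_s$.

Let $L$ be an algebraic closure of $k((t))$ and put $\widetilde T=T\otimes_{k[[t]]}L$. A subscript $L$ denotes extension of scalars from $k$. For a finite dimensional $B$-module $U$, a finite free presentation of $T$ gives a matrix $\Theta:U[[t]]^a\to U[[t]]^b$ over $k[[t]]$. Its kernel over $L$ is $\Hom_{B_L}(\widetilde T,U_L)$. Its kernel modulo $t^s$ is $\Hom_{B[[t]]}(T,U[t]/(t^s))\cong\Hom_B(T_s,U)$. The Smith normal form of $\Theta$ shows that
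\[
\dim_k\Hom_B(T_s,U)=s\dim_L\Hom_{B_L}(\widetilde T,U_L)+O(1).
\]
For an exact sequence $\varepsilon:0\to U_1\to U_2\to U_3\to0$ of $B$-modules, let $\varphi_\varepsilon(Y)$ be the dimension of the cokernel of $\Hom_B(Y,U_2)\to\Hom_B(Y,U_3)$. Define it in the same way on $B_L$-modules, using $\varepsilon_L$. We conclude that
\begin{equation}\label{eq:limit}
\varphi_\varepsilon(\widetilde T)=\lim_{s\to\infty}\varphi_\varepsilon(T_s)/s.
\end{equation}

Suppose that $F$ does not vanish on $\Gamma$. By \eqref{eq:defect} we have $\dim F=\varphi_\varepsilon$ for some $\varepsilon$. Exactness gives $\dim F(T_s)=s\dim F(T_1)>0$, so $\varphi_\varepsilon(\widetilde T)>0$. Let $X_1,\dots,X_q$ be the modules of dimension at most $e$ in the support of $F$. Every module of dimension $e$ on which $\varphi_\varepsilon$ is positive has one of the $X_i$ as a summand. This is an inclusion between constructible sets defined over $k$, so it remains true over $L$, by the Lefschetz principle. Hence some $(X_i)_L$ is a summand of $\widetilde T$.

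Let $\varepsilon'$ be the almost split sequence ending in this $X_i$. It does not split over $L$, so $\varphi_{\varepsilon'}(\widetilde T)>0$. But $\varphi_{\varepsilon'}(T_s)$ is the multiplicity of $X_i$ in the indecomposable module $T_s$, and is at most $1$. This contradicts \eqref{eq:limit}.
\end{proof}

Only finitely many components have projective modules attached to them. Lemma~\ref{lem:defect}, Proposition~\ref{prop:components} and Lemma~\ref{lem:tubes} therefore give the following.

\begin{corollary}\label{cor:many}
A discrete functor of infinite length is exact and non-zero on infinitely many components of type $\ZZ A_\infty$.
\end{corollary}

On such a component we can cut the support down.

\begin{lemma}\label{lem:cut}
Let $F\in\calA$ be $\tau$-finite, and let $\Gamma\cong\ZZ A_\infty$ be a component on which $F$ is exact and non-zero.
\begin{enumerate}
\item There are $X\in\Gamma$ and $v\in F(X)$ such that $\gen v$ has infinite length and its support meets only finitely many corays of $\Gamma$.
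\item There is a quotient of $F$ in $\calA$ whose support meets $\Gamma$, but meets only finitely many rays of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows by applying (1) to the dual of $F$. To prove (1), choose $n_0$ so that $F(S_l)=0$ for $|l|>n_0$. Put $X_n=S[-n,n]$ and $X=X_{n_0}$, and choose morphisms
\[
X_n\xleftarrow{\pi}S[-n-1,n]\xrightarrow{\iota}X_{n+1}\qquad(n\ge n_0).
\]
The values of $F$ at all these objects have the same positive dimension. By Lemma~\ref{lem:rays}(2), $F(\pi)$ and $F(\iota)$ are isomorphisms. So there are isomorphisms $F(X)\to F(X_n)$, $v\mapsto v_n$, with $v_{n_0}=v$ and $v_n\pi=v_{n+1}\iota$. Morphisms in $\Rad^\infty$ lift along $\pi$, and therefore
\[
\Rad^\infty\gen{v_n}\subseteq\Rad^\infty\gen{v_{n+1}}.
\]

Let $V_n$ be the subspace of those $v\in F(X)$ such that $\Rad^\infty\gen v$ vanishes on all $S[i,j]$ with $-n\le i\le j\le n$. We claim that $V_n\ne0$. Since $\Rad^\infty(X_n,X_n)$ is nilpotent, it annihilates some $v_n\ne0$. Then $F'=\Rad^\infty\gen{v_n}$ vanishes on $X_n$. The functor $F'$ takes each $\iota$ to a surjection, being a quotient of $\Rad^\infty(-,X_n)$. So it vanishes on $S[-n,j]$ for $j\le n$. It takes each $\pi$ in $\Gamma$ to an injection, being a subfunctor of $F$. So it vanishes on $S[i,j]$ for $-n\le i\le j\le n$. This proves the claim.

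The $V_n$ form a descending chain in a finite dimensional space, and so they have a common element $v\ne0$. On $\Gamma$ we then have $\dim\gen v\le m(-,X)$, and $m(-,X)$ is supported on finitely many corays by Lemma~\ref{lem:m}. Finally, $\gen v$ has infinite length because all the $F(\pi)$ are injective.
\end{proof}

\begin{proposition}\label{prop:discrete}
Every discrete functor has finite length.
\end{proposition}

\begin{proof}
Suppose that $F$ is discrete of infinite length. By Lemma~\ref{lem:taufinite} we may assume that it is $\tau$-finite. Choose a component $\Gamma$ as in Corollary~\ref{cor:many}, and then $v$ as in Lemma~\ref{lem:cut}(1). Corollary~\ref{cor:many} applies to $\gen v$, and gives a component $\Gamma'\ne\Gamma$ of type $\ZZ A_\infty$ on which $\gen v$ is exact and non-zero. Let $H$ be a quotient of $\gen v$ as in Lemma~\ref{lem:cut}(2) for $\Gamma'$. We write $S[i,j]$ for the objects of $\Gamma$ and $S'[i,j]$ for those of $\Gamma'$.

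Let $\calT$ consist of the discrete $\tau$-finite functors whose support meets only finitely many corays of $\Gamma$ and only finitely many rays of $\Gamma'$. It is admissible and contains $H$. We compute $d$ on the two components.

A morphism in $\Rad^\infty$ starting at $S[i,j]$ factors through $S[i,j']$ for every $j'\ge j$, by Lemma~\ref{lem:rays}(1). Each functor in $\calT$ vanishes on $S[i,j']$ for large $j'$, so the morphism lies in $J$. In the same way, a morphism in $\Rad^\infty$ ending in $\Gamma'$ lies in $J$. Hence
\begin{equation}\label{eq:dm}
d=m\quad\text{on }\Gamma\times\Gamma\text{ and on }\Gamma'\times\Gamma'.
\end{equation}
By \eqref{eq:selfext}, $h_X$ is not $\tau$-finite if $X$ is indecomposable and not periodic. So Proposition~\ref{prop:mesh} applies to all meshes of $\Gamma$ and $\Gamma'$, and $d$ is additive in both variables on $\Gamma'\times\Gamma$. There it is determined by the numbers
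\[
\rho_l=d(S'_i,S_{i+l}),
\]
which do not depend on $i$. They are not all zero, since $H$ is generated at an object of $\Gamma$ and does not vanish on $\Gamma'$.

We claim that only finitely many $\rho_l$ are non-zero. For $\zeta\in H^{2s}(G,k)$ with $s>0$, the morphism $\zeta:S_{l-s}\to S_l$ lies in $J$, by \eqref{eq:dm}. By finite generation, when $l$ is large every morphism $S'_0\to S_l$ is a sum of composites with such morphisms. So $\rho_l=0$ for large $l$. On the other hand, $\bigoplus_{l\ge0}K(\tau^lS_0,\Omega S'_0)$ is a submodule of a finitely generated $R$-module, and $R_+$ annihilates it because $KJ=0$. So it is finite dimensional. Its dimension is $\sum_{l\ge0}\rho_{-l}$ by Proposition~\ref{prop:ideals}(1), and the claim follows.

Choose $n>5$ so that $\rho_l=0$ for $|l|>n$, and put
\[
Y=\bigoplus_{a=0}^{n-1}S'[-a,a],\qquad X=\bigoplus_{a=0}^{4n-1}S[2n-a,2n+a].
\]
By \eqref{eq:dm} and Lemma~\ref{lem:m}, $d(Y,Y)=n$ and $d(X,X)=4n$. The number of intervals in $Y$ that contain $i$, and the number in $X$ that contain $j$, are
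\[
y_i=\max(0,n-|i|),\qquad x_j=\max(0,4n-|j-2n|).
\]
We have $\sum_iy_i=n^2$, and $x_{j+1}-x_j=1$ for $|j|<2n$. By additivity,
\[
d(\tau^{-1}Y,X)-d(Y,X)=\sum_{i,l}\rho_l\,y_i\,(x_{i+l+1}-x_{i+l})=n^2\sum_l\rho_l\ge n^2.
\]
Proposition~\ref{prop:tits} now gives $n^2\le5n$, a contradiction.
\end{proof}

We can now prove the result on functors announced in the introduction. The step from one dimension to infinitely many follows Smal\o's argument \cite{Sma}.

\begin{theorem}\label{thm:large}
Let $B$ be a block which is wild or has generalized quaternion defect groups. The support of a finitely presented functor on $\stmod(B)$ is either finite or large.
\end{theorem}

\begin{proof}
Let $F\subseteq h_N$ have infinite support. By Proposition~\ref{prop:discrete}, the support contains infinitely many modules $X$ of some dimension $e_0$. Let $e$ be any positive integer and put $n=2^e$. For each such $X$ choose $0\ne x\in F(X)$. There is $f:\Sigma N\to X$ with $xf\ne0$. If we exclude the finitely many $X$ at distance less than $n$ from a summand of $\Sigma N$, then $f\in\Rad^n$. So there is a chain of irreducible morphisms $X_n\to\dots\to X_0=X$ between indecomposable modules whose composite does not annihilate $x$. All the $X_i$ lie in the support, and their dimensions are bounded in terms of $e_0$ and $n$. By the Harada-Sai lemma \cite[VI.1]{ARS}, one of them has dimension greater than $e$. Since the quiver is locally finite, we obtain in this way infinitely many modules of some one dimension greater than $e$. Thus the support is infinite in infinitely many dimensions.

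In each dimension the modules in the support form a constructible subset of the variety of modules, by \eqref{eq:defect} and because indecomposability is a constructible condition. An irreducible variety over $k$ is not a union of fewer than $|k|$ proper closed subsets. By noetherian induction, a constructible set which is a union of fewer than $|k|$ orbits is therefore a union of finitely many. So in each dimension in which the support is infinite, it has $|k|$ members.

If $k$ is uncountable, the support meets $|k|$ components because each component is countable. If $k$ is countable, it does so by Proposition~\ref{prop:components}.
\end{proof}

\section{Elements of the graded center with small support}\label{sec:center}

We come to the main theorem. It does not require $\alpha$ to commute with the shift. The second paragraph of the proof treats the situation of \cite[Corollary 3.5]{CW}.

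\begin{theorem}\label{thm:center}
Let $B$ be a block which is wild or has generalized quaternion defect groups, and let $\alpha:\Id\to\Sigma^r$ be a natural transformation on $\stmod(B)$. Suppose that for some indecomposable $X$ the morphism $\alpha_X$ is neither zero nor almost vanishing. Then the support of $\alpha$ meets $|k|$ components, and for infinitely many $e$ it contains $|k|$ modules of dimension $e$.
\end{theorem}

\begin{proof}
For $f:U\to X$ we have $\alpha_Xf=\Sigma^r(f)\alpha_U$. So the support of $F_{\alpha_X}$ is contained in that of $\alpha$. Suppose that the latter is not large. By Theorem~\ref{thm:large}, every $F_{\alpha_X}$ has finite length.

We show by induction on $\ell(X)$ that $\alpha_X$ is zero or almost vanishing. If $X$ is not quasi-simple, take $\iota:U\to X$. By induction $\alpha_U$ is zero or almost vanishing, so $\alpha_X\iota=\Sigma^r(\iota)\alpha_U=0$. In either case Lemma~\ref{lem:uniserial} applies to $F_{\alpha_X}$, and shows that its radical is supported on objects of quasi-length greater than $\ell(X)$. But by Serre duality every non-zero subfunctor of $h_{\Sigma^rX}$ is non-zero on $\Sigma^{r+1}X$, which has quasi-length $\ell(X)$. So the radical is zero, and $F_{\alpha_X}$ is zero or simple. This means that $\alpha_X$ is zero or almost vanishing \cite[Proposition 2.9]{CW}, contrary to the hypothesis.
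\end{proof}

\begin{corollary}\label{cor:sum}
With $B$ as in Theorem~\ref{thm:center}, let $\alpha$ be an element of degree $r$ in the graded center. Suppose that its support meets fewer than $|k|$ components, or has only finitely many modules of each dimension. Then $\alpha$ is a sum, possibly infinite, of elements of Linckelmann type supported on distinct single shift orbits. If $r\ne-1$, then every module in the support is periodic.
\end{corollary}

\begin{proof}
By the theorem, $\alpha$ has Linckelmann type. So for a non-isomorphism $f:U\to X$ between indecomposable objects, both $\alpha_Xf$ and $\Sigma^r(f)\alpha_U$ vanish. Keeping the values of $\alpha$ on one shift orbit and replacing the others by zero therefore gives an element of the graded center. Finally, if $\alpha_X$ is almost vanishing, then $\Sigma^rX\cong\Omega X$.
\end{proof}

A morphism within a component which factors through other components necessarily lies in $\Rad^\infty$. The converse is the factorization anticipated in \cite[Remark 3.7]{CW}. It holds with no reference to the graded center.

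\begin{corollary}\label{cor:factor}
With $B$ as in Theorem~\ref{thm:center}, let $\calX$ be a set of indecomposable objects which is not large, for example a finite union of components. Then every $f\in\Rad^\infty(X,Y)$ factors through an object that has no summand in $\calX$.
\end{corollary}

\begin{proof}
The morphisms which factor in this way form a subspace $I$ of $\Hom(X,Y)$. If $f\notin I$, choose $g:Y\to\Omega X$ with $(g,I)=0$ and $(g,f)\ne0$. Let $U$ be indecomposable and not in $\calX$, and let $a:U\to Y$. Then $(ga,b)=(g,ab)=0$ for all $b:X\to U$, so $ga=0$. Thus $F_g$ is supported in $\calX$, and has finite length by Theorem~\ref{thm:large}. Hence $gf=0$, a contradiction.
\end{proof}

\section{Examples: dihedral and semidihedral defect groups}

We finish by showing that no further block of infinite type satisfies Theorem~\ref{thm:center}. For groups with dihedral Sylow $2$-subgroups, Carlson and Webb constructed elements supported on components that contain a module of odd dimension \cite[Theorem 4.3]{CW}. The construction below depends only on the shape of the component. It comes from a trace on a preprojective algebra. That there are additional traces in type $D$ in characteristic $2$ is known from the Hochschild homology of these algebras \cite{Sche}.

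\begin{proposition}\label{prop:example}
Let $k$ have characteristic $2$, and let $\Gamma\cong\ZZ\Delta$ be a component of a block, where $\Delta$ is $A_\infty^\infty$ or $D_\infty$. There is an element of degree $-5$ in the graded center, supported in $\Gamma\cup\Sigma\Gamma$, which does not have Linckelmann type. If $\Delta=D_\infty$, it can be chosen so that its support consists of four shift orbits.
\end{proposition}

\begin{proof}
Replacing $\calC$ by an equivalent category, we treat $\Sigma$ as an automorphism. Choose an irreducible morphism for one arrow in each $\tau$-orbit of arrows of $\Gamma$, and use its translates for the others. All paths between two given vertices of $\ZZ\Delta$ have the same length. So modulo $\Rad^\infty$ these morphisms are unique up to scalars, and the meshes over a vertex $v$ of $\Delta$ give relations
\[
\sum_{e\ni v}c_{v,e}\,\omega_{v,e}=0,\qquad c_{v,e}\ne0.
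\]
Here $e$ runs over the edges at $v$, and $\omega_{v,e}$ is the corresponding path of length two. Since $\Delta$ is a tree, we can rescale the morphisms and the relations, working outward from one vertex, so that every $c_{v,e}=1$.

As in \cite{Rie}, these are defining relations for $\Gamma$ in $\calC/\Rad^\infty$. Indeed, a combination of paths of positive length ending at $Z$ has the form $bq$, with $b$ as in \eqref{eq:AR}. If it vanishes modulo $\Rad^\infty$, then $q\equiv aq'$ for a combination of paths $q'$, by Proposition~\ref{prop:ideals}(2). By induction on the length, this congruence follows from the mesh relations, and hence so does $bq\equiv0$.

A path $\tau^2X\to X$ is a closed walk of length four in $\Delta$. Up to rotation it is determined by an unordered pair $\{e,e'\}$ of edges with a common vertex, possibly equal, along each of which it goes and returns. We give it a value $t(e,e')\in k$. For $A_\infty^\infty$ all values are $1$. For $D_\infty$ the value is $1$ if $e$ and $e'$ are distinct edges at the branch vertex, and $0$ otherwise. In characteristic $2$ we have
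\[
\sum_{e'\ni v}t(e,e')=0\qquad\text{whenever }v\in e,
\]
so these values respect the mesh relations. They define linear forms $t_X$ on $\Hom(\tau^2X,X)$ that vanish on $\Rad^\infty$. Put $t_X=0$ for indecomposable $X$ outside $\Gamma$. Invariance under rotation gives
\[
t_Y(ab)=t_X(b\,\tau^2(a))\qquad\text{for }a:X\to Y,\ b:\tau^2Y\to X.
\]
If $X$ or $Y$ is outside $\Gamma$, this holds because both sides vanish. Define $\alpha_X:X\to\Omega\tau^2X=\Sigma^{-5}X$ by $(\alpha_X,f)=t_X(f)$. By \eqref{eq:serre}, $\alpha$ is a non-zero natural transformation.

For the pairing we may take Tate duality, which is composition followed by the trace to $\widehat H^{-1}(G,k)\cong k$. It is invariant under $\Sigma$ up to sign, and signs play no role here. As the forms $t_X$ are $\tau$-invariant, $\alpha$ commutes with $\Sigma^2$. Put $\alpha'_X=\Sigma^{-1}(\alpha_{\Sigma X})$. If $\alpha'=\alpha$, then $\alpha$ lies in the graded center. Otherwise $\alpha+\alpha'$ is a non-zero element of it. No value of this element is almost vanishing, since $\Omega^5X\not\cong\Omega X$ for non-periodic $X$.

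For $D_\infty$, the support of $\alpha$ consists of the $\tau$-orbits of the branch vertex and its three neighbors. Also $\Sigma\Gamma\ne\Gamma$, for otherwise $\Sigma$ would preserve the $\tau$-orbit of the branch vertex, and its modules would be periodic. So $\alpha+\alpha'$ is supported on four shift orbits.
\end{proof}

Components $\ZZ D_\infty$ occur for the group algebras of semidihedral $2$-groups \cite{Erd1}. The element just constructed on such a component satisfies all the hypotheses of \cite[Theorem 3.4]{CW} except that meshes should have at most two middle terms, and its support does not contain the component. So that hypothesis cannot be omitted.

\begin{theorem}\label{thm:converse}
For a block $B$ with non-cyclic defect group $D$, the following are equivalent.
\begin{enumerate}
\item Every homogeneous element of the graded center of $\stmod(B)$ has Linckelmann type or has large support.
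\item Every such element supported on finitely many components has Linckelmann type.
\item $D$ is not a Klein four group, a dihedral group or a semidihedral group.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (3) holds, then $B$ is wild or $D$ is generalized quaternion, and Theorem~\ref{thm:center} gives (1). It remains to contradict (2) when (3) fails.

If $D$ is dihedral of order at least $8$ or semidihedral, then $B$ has non-periodic components, and each of them is $\ZZ A_\infty^\infty$ or $\ZZ D_\infty$ \cite{Erd1,ES}. So Proposition~\ref{prop:example} applies.

If $D$ is a Klein four group, then $B$ is Morita equivalent to $kD$, to $kA_4$ or to the principal block of $kA_5$ \cite{Erd1}. Restriction is a triangle equivalence between the stable categories of the last two. So we may assume that $B=kG$ with $G=D$ or $A_4$. Choose $0\ne\mu\in\widehat H^{-3}(G,k)$, which is possible since $H^2(G,k)\ne0$. Multiplication by $\mu$ is an element of the graded center, and its value $k\to\Omega^3k$ is not almost vanishing. Since $H^*(G,k)$ has depth two, the product of any two Tate cohomology classes of negative degree is zero \cite{BC}. By Tate duality, $\mu\zeta=0$ for every $\zeta$ of degree at least $3$. On a periodic module some such $\zeta$ acts invertibly, and so $\mu$ acts as zero. The non-periodic indecomposable modules are the shifts of the simple modules, and they lie in finitely many components.
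\end{proof}

\end{document}
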